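\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}

\begin{document}
\title[Suppression and creation of blow-up by mixing]{Suppression and creation of thin film blow-up\\ by chaotic mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the epitaxial growth equation on $\T^d$, $d\ge2$, stirred with amplitude $A$:
\[
\partial_tu+Av(At,x)\cdot\nabla u+\Delta^2u=-\nabla\cdot(|\nabla u|^{p-2}\nabla u).
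\]
Mixing was known to suppress blow-up for $d=2$ and $2<p<3$. For a class of chaotic flows that includes random alternating shears, we prove suppression for all $2<p<4$ in every dimension. More precisely, data of size $cA^{\sigma}(\log A)^{-1/(p-2)}$, with $\sigma=\frac{4-p}{4(p-2)}$, give global solutions for every $p>2$. The exponent $\sigma$ is optimal, and so is the range $p<4$. We construct a smooth flow of the same class on $\T^2$ for which, at $p=4$, one smooth datum blows up at arbitrarily large amplitudes. For $p>4$ such a flow creates blow-up from data that tend to zero in $C^\infty$ and that are global without stirring. The proofs rest on an approximate maximum principle for advective hyper-diffusion and on a blow-up criterion that does not depend on the size of the domain.
\end{abstract}
\maketitle

\section{Introduction}
A strong incompressible flow can keep the solution of a nonlinear parabolic equation from blowing up. The mechanism is enhanced dissipation \cite{CKRZ}. It was applied to chemotaxis by Kiselev and Xu \cite{KX}, and then to other second-order problems \cite{IXZ}, to the Cahn--Hilliard and Kuramoto--Sivashinsky equations \cite{FFIT,HXZ,FM}, and to equations with transport noise \cite{FGL,Agr}. Fourth-order equations have no maximum principle. The results on them rely on $L^2$-based energy estimates, which restricts both the dimension and the nonlinearity.

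A good test case is the continuum model of epitaxial growth \cite{ORS,KSW}
\begin{equation}\label{e:model}
h_t+A_1\Delta h+A_2\Delta^2h+A_3\nabla\cdot(|\nabla h|^{p-2}\nabla h)=g .
\end{equation}
Here $h$ is the height of a film and $g$ is the deposition flux. The three spatial terms describe evaporation and condensation, surface diffusion, and the hopping of atoms. The cubic flux $p=4$ is the usual one in applications. We take $A_1=0$, $A_2=A_3=1$, $g=0$, and stir with a divergence free field $v$ of amplitude $A$ on $\T^d=\R^d/\mathbb Z^d$:
\begin{equation}\label{e:main}
\partial_tu+Av(At,x)\cdot\nabla u+\Delta^2u=-\nabla\cdot F(\nabla u),\qquad F(\xi)=|\xi|^{p-2}\xi,\quad p>2 .
\end{equation}
For $v=0$ this is the gradient flow of
\[
E(u)=\tfrac12\|\Delta u\|_2^2-\tfrac1p\|\nabla u\|_p^p,
\]
and data of negative energy blow up \cite{IMO,FHX}. Feng, Hu and Xu \cite{FHX} proved that sufficiently mixing flows prevent this when $d=2$ and $2<p<3$, which is the $L^2$-subcritical range. See also \cite{FX} for a discussion of the flows that meet their condition.

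We ask how far mixing can really go. There is an obstacle that is absent from chemotaxis: mixing works by creating large gradients, and large gradients feed the nonlinearity. Heuristically, stirring turns a profile of height $R$ into filaments of the same height and of width $A^{-1/4}$. On such a filament the nonlinear and dissipative terms have sizes $R^{p-1}A^{p/4}$ and $RA$. They balance at
\[
R=A^\sigma,\qquad \sigma=\frac{4-p}{4(p-2)} ,
\]
whatever the dimension. We turn this balance into the following results.
\begin{itemize}
\item[(1).] For \emph{rapidly dissipating} flows (Definition~\ref{d:rapid}), data of size at most $cA^\sigma(\log A)^{-1/(p-2)}$ are global (Theorem~\ref{t:global}). Thus blow-up is suppressed for every $p<4$ and every $d\ge2$. The proof also covers the Kuramoto--Sivashinsky and unstable Cahn--Hilliard equations in all dimensions (Theorem~\ref{t:general}).
\item[(2).] A large class of random flows is almost surely rapidly dissipating. It includes the sine shears of Pierrehumbert \cite{Pie} with large strength (Theorem~\ref{t:random} and Proposition~\ref{p:shear}).
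\item[(3).] In the norm used in (1), no flow has a larger exponent than $\sigma$ (Proposition~\ref{p:every}). For $d=2$ and $p\ge3$ there is a rapidly dissipating flow for which $\sigma$ is sharp in every $C^k$ (Theorem~\ref{t:blowup}). This flow fails to suppress blow-up when $p=4$, and it causes blow-up when $p>4$.
\end{itemize}

Our substitute for the maximum principle is obtained by the classical device of freezing coefficients, here along trajectories. For (2) we use negative regularity mixing, due to Bedrossian, Flynn and Punshon-Smith \cite{BFPS}; see also \cite{DD}. For the Laplacian, Agresti, Cooperman and Flynn \cite{ACF} showed that this property implies enhanced dissipation. Their argument uses Brownian translations and is not available for $\Delta^2$. Mixing and enhanced dissipation (for the Laplacian) by Pierrehumbert's flow were proved in \cite{BCG,CIS}. A contraction of weighted negative norms for strong shears, related to Lemma~\ref{l:1d} below, appears in \cite{BC}. The blow-up proofs build on Levine's concavity method \cite{Lev}, in the form used for this equation in \cite{IMO,FHX}. The new difficulty is that the singularity forms on one thin filament, which carries a vanishing fraction of the $L^2$ norm.

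Some limitations should be stated. Our hypothesis on the flow asks for more than enhanced dissipation alone. A logarithm separates the upper and lower thresholds. The flow in Theorem~\ref{t:blowup} is specially built, and for $p>4$ the datum that blows up depends on $A$.

The letters $C$ and $c$ stand for positive constants whose values may vary, and $\|\cdot\|_q$ is the $L^q$ norm. Section~\ref{s:linear} contains the linear estimates, Section~\ref{s:global} the global existence theorems and the examples of flows, and Section~\ref{s:blowup} the blow-up results.

\section{The hyper-diffusion equation with advection}\label{s:linear}
We first fix notation and recall the local theory. We then prove $L^\infty$ bounds that are uniform in the amplitude.

\subsection{Notation and local existence}
A \emph{flow} is a smooth divergence free field $v$ on $[0,\infty)\times\T^d$ with bounded derivatives of every order. We put $\Gamma=\sup_t\|\nabla v(t)\|_{C^1}$ and, for $A\ge1$,
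\[
\nu=A^{-1},\qquad \eps=A^{-1/4},\qquad \|f\|_A=\|f\|_\infty+\eps\|\nabla f\|_\infty\le\|f\|_{C^1}.
\]
After the change of time $t\mapsto At$, equation \eqref{e:main} becomes
\begin{equation}\label{e:nu}
\partial_tu+v\cdot\nabla u+\nu\Delta^2u=-\nu\nabla\cdot F(\nabla u).
\end{equation}
Results on \eqref{e:main} are stated in the original time and, unless we say otherwise, proved in the new time. We write $S_\nu(s,t)$ for the solution operator of $\partial_tu+v\cdot\nabla u+\nu\Delta^2u=0$ from time $s$ to time $t$. Thus $S_0$ is pure transport. The subspace of $L^2$ with mean zero is denoted by $L^2_0$.

The standard contraction argument (see \cite[Section 4.2]{FHX}; the drift is of lower order) gives, for $u_0\in C^1$, a unique maximal mild solution $u\in C([0,T_{\max});C^1)$. It is classical for $t>0$ and conserves its mean. If $T_{\max}<\infty$, then $\|u(t)\|_{C^1}$ is unbounded, and we say that $u$ \emph{blows up}. When $v=0$, data that are small in $C^1$ are global, because the norm of $\nabla e^{-t\Delta^2}\nabla\cdot$ on $L^\infty(\T^d)$ is integrable over $(0,\infty)$. Finally,
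\begin{equation}\label{e:scaling}
(4\sigma+1)(p-2)=2 ,
\end{equation}
so the equation with $v=0$ is invariant under $u\mapsto\ell^{4\sigma}u(\ell^4t,\ell x)$. This scaling replaces $\T^d$ by the torus of side $1/\ell$.

\subsection{An approximate maximum principle}
The kernel of $e^{-t\Delta^2}$ changes sign, so one might expect $\|S_\nu(s,t)f\|_\infty$ to gain a fixed factor in each unit of time. The next theorem shows that such a gain takes a time of order $\log(1/\nu)$.

\begin{theorem}\label{t:max}
There are $C,\nu_0>0$, depending only on $d$ and $\Gamma$, such that the following holds for $\nu\le\nu_0$, $s<t$ and $\kappa=C/\log(1/\nu)$. If $l\in\{0,1\}$, $k\ge0$ and $k+l\le2$, then
\begin{equation}\label{e:smooth}
\eps^{k+l}\|\nabla^kS_\nu(s,t)\nabla^lf\|_\infty\le C\big(1+(t-s)^{-\frac{k+l}4}\big)e^{\kappa(t-s)}\|f\|_\infty .
\end{equation}
Moreover,
\begin{equation}\label{e:Abound}
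\|S_\nu(s,t)f\|_A\le Ce^{\kappa(t-s)}\|f\|_A .
\end{equation}
\end{theorem}

By Duhamel's formula, a solution of $\partial_tu+v\cdot\nabla u+\nu\Delta^2u=f+\eps\nabla\cdot g$ therefore satisfies
\begin{equation}\label{e:duhamel}
\|u(t)-S_\nu(t_0,t)u(t_0)\|_A\le C\int_{t_0}^t\big(1+(t-s)^{-\frac12}\big)e^{\kappa(t-s)}\big(\|f(s)\|_\infty+\|g(s)\|_\infty\big)ds .
\end{equation}

We compare $v$ with linear flows. Let $B(\tau)$, $\tau\le t$, be continuous trace-free matrices with $|B|\le\Gamma$. Let $\mathsf M(\tau,\cdot)$ solve $\mathsf M'=-B^{T}\mathsf M$ with $\mathsf M(\tau,\tau)=I$. For $\tau<t$ define $\K(\tau,\cdot)$ on $\R^d$ by
\[
\int \K(\tau,y)e^{i\xi\cdot y}dy=e^{-q_\tau(\xi)},\qquad q_\tau(\xi)=\int_\tau^t|\mathsf M(\tau,\tau')\xi|^4d\tau' .
\]
The method of characteristics in $\xi$ shows that
\begin{equation}\label{e:adjoint}
\partial_\tau \K+By\cdot\nabla \K-\Delta^2\K=0,\qquad \K(t)=\delta_0 .
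\end{equation}

\begin{lemma}\label{l:kernel}
For integers $a,b\ge0$,
\[
\big\||y|^a\nabla^b\K(\tau)\big\|_{L^1(\R^d)}\le C(d,a,b)\,(t-\tau)^{\frac{a-b}4}e^{(a+b)\Gamma(t-\tau)} .
\]
In particular, $\|\K(\tau)\|_{L^1}\le C(d)$ however large $t-\tau$ is.
\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{t:max}]
By approximation we may take $f$ smooth. Let $u$ be a smooth solution of the linear equation and fix $(t,x)$. Let $X$ be the trajectory of $v$ with $X(t)=x$, and set
\[
U(\tau,y)=u(\tau,X(\tau)+\eps y),\qquad B(\tau)=\nabla v(\tau,X(\tau)).
\]
Then $\partial_\tau U+(By+\mathsf r)\cdot\nabla U+\Delta^2U=0$ on $\R^d$, where $\nabla\cdot\mathsf r=0$ and $|\mathsf r|\le C\eps|y|^2$.

For $k\le2$, let $\K^{(k)}$ be the tensor-valued kernel with transform $(i\mathsf M(\tau,t)\xi)^{\otimes k}e^{-q_\tau(\xi)}$. It solves the equation in \eqref{e:adjoint}, and $\int\K^{(k)}U\,dy\to\nabla^kU(t,0)$ as $\tau\uparrow t$. Its entries are combinations of derivatives of $\K$ of order $k$, with coefficients at most $Ce^{k\Gamma(t-\tau)}$. Differentiating $\int \K^{(k)}U\,dy$ in $\tau$ and integrating by parts, we obtain
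\[
\eps^k\nabla^ku(t,x)=\int \K^{(k)}(s,y)U(s,y)\,dy+\int_s^t\!\!\int U\,\mathsf r\cdot\nabla \K^{(k)}\,dy\,d\tau .
\]
By Lemma~\ref{l:kernel}, the last term is bounded by
\begin{equation}\label{e:err}
C\eps\int_s^t(t-\tau)^{\frac{1-k}4}e^{7\Gamma(t-\tau)}\|u(\tau)\|_\infty d\tau .
\end{equation}

Take $k=0$ and $t-s\le c\log(1/\nu)$, with $c=c(\Gamma)$ small. Then \eqref{e:err} is at most $C\nu^{1/8}\sup_{[s,t]}\|u\|_\infty$ and can be absorbed. Hence $\|u(t)\|_\infty\le C(d)\|u(s)\|_\infty$ on such intervals. Iteration gives \eqref{e:smooth} for $k=l=0$.

Now let $t-s\le1$ and $u(s)=\eps^l\nabla^lf$. Moving the $l$ derivatives onto the kernel bounds the first term of the representation by $C(t-s)^{-(k+l)/4}\|f\|_\infty$. For $k=0$ we multiply by $(t-s)^{l/4}$, take the supremum in $t$ and absorb \eqref{e:err}. This gives $\|u(\tau)\|_\infty\le C(\tau-s)^{-l/4}\|f\|_\infty$. For $k\ge1$, the quantity \eqref{e:err} is then at most $C\eps\|f\|_\infty$, and \eqref{e:smooth} follows. When $k=1$ and $l=0$ we may instead move the derivative from the kernel onto $U(s)$, which gives \eqref{e:Abound}.

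For $t-s>1$, use these bounds on $[s,s+\frac12]$ and $[t-\frac12,t]$, and the case $k=l=0$ in between.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:kernel}]
The function $q_\tau^{1/4}$ is a norm on $\R^d$. By John's ellipsoid theorem there is an invertible matrix $\mathsf L$ with $|\xi|\le q_\tau(\mathsf L\xi)^{1/4}\le\sqrt d\,|\xi|$. The quartic forms $\tilde q$ with $|\xi|^4\le\tilde q(\xi)\le d^2|\xi|^4$ make up a compact set. Hence the kernel $\tilde\K$ with transform $e^{-q_\tau\circ\mathsf L}$ lies in a bounded subset of the Schwartz class that depends only on $d$. We have
\[
\K(\tau,y)=|\det\mathsf L|\,\tilde\K(\mathsf L^Ty).
\]
Put $h=t-\tau$. Then $e^{-\Gamma h}h^{1/4}|\xi|\le q_\tau(\xi)^{1/4}\le e^{\Gamma h}h^{1/4}|\xi|$, so $|\mathsf L^{\pm1}|\le Ch^{\mp1/4}e^{\Gamma h}$. A change of variables completes the proof.
\end{proof}

\section{Epitaxial thin film growth equation with chaotic advection}\label{s:global}
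In Section~\ref{ss:global} we prove global existence under a condition on the linear equation. In Section~\ref{ss:flows} we verify that condition for random flows.

\subsection{Global existence with rapidly dissipating flows}\label{ss:global}
\begin{definition}\label{d:rapid}
A flow is \emph{rapidly dissipating} if there is $L$ such that, for every sufficiently small $\nu>0$, some $T\in[1,L\log(1/\nu)]$ has the following property. For every $n\ge1$, at least half of the windows $[jT,(j+1)T]$, $0\le j<n$, are \emph{good}, meaning that
\[
\|S_\nu(jT,(j+1)T)\|_{L^2_0\to L^2_0}\le\nu^d .
\]
\end{definition}

The usual form of optimal enhanced dissipation, $\|S_\nu(s,t)\|_{L_0^2\to L_0^2}\le C\nu^{-C}e^{-c(t-s)}$, implies this with all windows good. Bad windows are allowed in order to include random flows. The main result of this section is the following.

\begin{theorem}\label{t:global}
Let $d\ge2$ and $p>2$, and let $v$ be rapidly dissipating. There are $c,C,A_0>0$ such that, if $A\ge A_0$ and $u_0\in C^1(\T^d)$ has mean zero and satisfies
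\begin{equation}\label{e:threshold}
\|u_0\|_A\le c\,A^{\sigma}(\log A)^{-\frac1{p-2}},
\end{equation}
then the solution of \eqref{e:main} is global and
\begin{equation}\label{e:decay}
\|u(t)\|_A\le Ce^{-cAt/\log A}\|u_0\|_A .
\end{equation}
In particular, if $2<p<4$, every $u_0\in C^1(\T^d)$ gives a global solution for all sufficiently large $A$.
\end{theorem}

The proof uses little about the form of the nonlinearity. Consider
\begin{equation}\label{e:gen}
\partial_tu+Av(At,x)\cdot\nabla u+\Delta^2u=\nabla\cdot\G_1(u,\nabla u)+\G_0(u,\nabla u)-\int_{\T^d}\G_0(u,\nabla u)\,dx ,
\end{equation}
with $\G_0,\G_1$ locally Lipschitz. Mild solutions in $C^1$ exist, and can be continued, in the same way as before.

\begin{theorem}\label{t:general}
Let $v$ be rapidly dissipating and $2\le q<4$. Suppose that for every $R$,
\[
|\G_j(z,\xi)|\le C_R\big(|z|+|\xi|+|\xi|^{q-j}\big)\qquad\text{for }|z|\le R,\ \xi\in\R^d,\ j=0,1 .
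\]
Then for every $R$ there is $A_0$ such that, for $A\ge A_0$, each mean zero $u_0$ with $\|u_0\|_{C^1}\le R$ gives a global solution of \eqref{e:gen}, and \eqref{e:decay} holds.
\end{theorem}

\begin{remark}
After subtracting the mean, Theorem~\ref{t:general} applies in every dimension to the following equations:
\begin{itemize}
\item[(1).] the model \eqref{e:model} with $g=0$, $A_2=1$, any $A_1,A_3$, and $2<p<4$;
\item[(2).] the Kuramoto--Sivashinsky equation $u_t+\Delta^2u+\Delta u+\frac12|\nabla u|^2=0$;
\item[(3).] the Cahn--Hilliard equation $u_t+\Delta^2u=\Delta W'(u)$, for any $W\in C^3(\R)$ of any sign and growth.
\end{itemize}
The results of \cite{FM,FFIT}, which assume less about the flow, treat (2) for $d=2$ and the double well case of (3) for $d\le3$.
\end{remark}

Both theorems follow from one lemma.

\begin{lemma}\label{l:iterate}
Let $v$ be rapidly dissipating. There are $c_1,C_1,A_0>0$, depending only on $v$, with the following property. Suppose that $A\ge A_0$, that $\eta\log A\le c_1$, and that
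\begin{equation}\label{e:eta}
\eps^3\|\G_1(w,\nabla w)\|_\infty+2\eps^4\|\G_0(w,\nabla w)\|_\infty\le\eta\|w\|_A\qquad\text{whenever }\|w\|_A\le C_1R .
\end{equation}
Then each mean zero $u_0$ with $\|u_0\|_A\le R$ gives a global solution of \eqref{e:gen}, and \eqref{e:decay} holds.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{t:global} and~\ref{t:general}]
For $\G_1=-F$ and $\G_0=0$, condition \eqref{e:eta} holds with $\eta=\eps^{4-p}(C_1R)^{p-2}$. If $R$ is the right side of \eqref{e:threshold}, then $\eta\log A=(C_1c)^{p-2}$, which is at most $c_1$ for small $c$. For $p<4$ we have $\sigma>0$, so any fixed datum satisfies \eqref{e:threshold} for large $A$, after its mean is subtracted. In Theorem~\ref{t:general} we may take $\eta=C_R'\eps^{4-q}$, and then $\eta\log A\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:iterate}]
On a window, the factor $e^{\kappa(t-s)}$ in Theorem~\ref{t:max} is bounded independently of $\nu$.

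Let $[t_0,t_0+T]$ be a good window, let $f$ have mean zero, and put $w=S_\nu(t_0,t_0+T)f$. Then $\|w\|_2\le\nu^d\|f\|_\infty$, and \eqref{e:smooth} gives $\|\nabla^2w\|_\infty\le C\nu^{-1/2}\|f\|_\infty$. By the Poincar\'e and Gagliardo--Nirenberg inequalities,
\begin{equation}\label{e:good}
\|w\|_A\le C\|\nabla w\|_\infty\le C\|w\|_2^{\frac2{d+4}}\|\nabla^2w\|_\infty^{\frac{d+2}{d+4}}\le C\nu^{\frac{3d-2}{2(d+4)}}\|f\|_\infty\le C\nu^{1/3}\|f\|_\infty .
\end{equation}

Now consider any window $[t_0,t_0+T]$ with $\|u(t_0)\|_A\le R$. As long as $\|u\|_A\le C_1R$, the bounds \eqref{e:Abound}, \eqref{e:duhamel} and \eqref{e:eta} give
\[
\|u(t)\|_A\le C_2\|u(t_0)\|_A+C_2\eta T\sup_{[t_0,t]}\|u\|_A ,
\]
with $C_2\ge1$ depending only on $v$. Put $C_1=3C_2$, and note that $\eta T\le c_1L$. If $c_1$ is small, a continuity argument shows that $u$ exists on the whole window and satisfies $\|u\|_A\le2C_2\|u(t_0)\|_A$ there. If the window is good, then \eqref{e:good} and \eqref{e:duhamel} also give
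\[
\|u(t_0+T)\|_A\le\big(C\nu^{1/3}+2C_2^2c_1L\big)\|u(t_0)\|_A\le\frac{e^{-2}}{2C_2}\|u(t_0)\|_A ,
\]
for $c_1$ small and $A$ large. At least half of the first $n$ windows are good. Hence, by induction, $\|u(nT)\|_A\le e^{-n}\|u_0\|_A\le R$ for all $n$. The solution is global, and returning to the original time gives \eqref{e:decay}.
\end{proof}

\subsection{Existence of rapidly dissipating flows}\label{ss:flows}
Let $|D|$ be the Fourier multiplier $|k|$, and write $\|f\|_{-\beta}=\||D|^{-\beta}f\|_2$ for $f$ of mean zero. We consider random flows whose derivatives obey deterministic bounds and whose restrictions to the blocks $[nT_0,(n+1)T_0]$ are independent and identically distributed, for some $T_0\ge1$.

\begin{theorem}\label{t:random}
Suppose that for some $\beta\in(0,1)$,
\begin{equation}\label{e:nrm}
\E\|S_0(0,T_0)f\|_{-\beta}^2\le\tfrac14\|f\|_{-\beta}^2\qquad\text{for all }f\in L^2_0 .
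\end{equation}
Then the flow is almost surely rapidly dissipating.
\end{theorem}

Condition \eqref{e:nrm} involves only pure transport. It is the negative regularity mixing of \cite{BFPS}, where it is obtained for a wide class of flows once $T_0$ is large enough. It implies almost sure exponential mixing; see \cite{ACF}. We verify it directly for a family of shears that is flexible enough for Section~\ref{s:blowup}.

Let $\gamma:\T\to\R^2$ be a smooth embedded closed curve parametrized by arclength. Let $\psi\in C^\infty(\T)$ satisfy $|\psi'|\le\Lambda$, and let $\alpha\ge1$. With $\omega_1,\omega_2,\dots$ independent and uniform on $[0,2\pi)$, put
\begin{equation}\label{e:profile}
\varphi_j(x)=\alpha\big((\cos\omega_j,\sin\omega_j)\cdot\gamma(x)+\psi(x)\big).
\end{equation}
The $j$-th shear lasts one unit of time and has velocity $\varphi_j(x_{i+1})e_i$, where $i\equiv j$ and coordinate indices are taken modulo $d$. We multiply this velocity by a fixed nonnegative bump function of time with integral one, so that the flow is smooth. The shears are performed in order. We also allow the flow to rest for a time $m$ after every $m$ shears, where $m$ is a multiple of $d$. If $\gamma$ is a circle, $\psi=0$ and there are no rests, we recover Pierrehumbert's flow.

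\begin{proposition}\label{p:shear}
If $\alpha\ge\alpha_0(d,\gamma,\Lambda)$, these flows satisfy \eqref{e:nrm} with $\beta=1/10$.
\end{proposition}

The theorem and the proposition each depend on a lemma, which we prove afterwards.

\begin{lemma}\label{l:neg}
For every realization, $\|S_\nu(0,T_0)f\|_{-\beta}\le e^{C\nu}\|S_0(0,T_0)f\|_{-\beta}$, with $C$ deterministic.
\end{lemma}

\begin{lemma}\label{l:1d}
Let $\beta=1/10$, $k\in\mathbb Z\setminus\{0\}$, $\mu=\alpha|k|$ and $W=e^{-2\pi ik\varphi_1}$. For $b\ge1/\mu$ and $h\in L^2(\T)$,
\[
\E\|(b+|D|)^{-\beta}Wh\|_2^2\le C(\gamma,\Lambda)\,\|(b+\mu+|D|)^{-\beta}h\|_2^2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:random}]
All operator norms are taken on $L^2_0$. By Lemma~\ref{l:neg} and independence,
\[
\E\|S_\nu(0,nT_0)f\|_{-\beta}^2\le2^{-n}\|f\|_{-\beta}^2
\]
for small $\nu$. Let $\Pi_N$ be the projection onto $0<|k|\le N$. Summing over the Fourier basis gives
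\begin{equation}\label{e:HS}
\E\|\Pi_NS_\nu(T_0,(n+1)T_0)\Pi_N\|^2\le CN^{d+2}2^{-n}.
\end{equation}

A solution with datum $f$ satisfies $2\nu\int\|\Delta u\|_2^2dt\le\|f\|_2^2$ and $\frac d{dt}\|\nabla u\|_2^2\le C\|\nabla u\|_2^2$. Hence after one block $\|\nabla u\|_2\le C\nu^{-1/4}\|f\|_2$. The same holds for the adjoint equation. Using the first and the last block in this way, we get
\begin{equation}\label{e:cut}
\|S_\nu(0,(n+2)T_0)\|\le\|\Pi_NS_\nu(T_0,(n+1)T_0)\Pi_N\|+C\nu^{-1/4}N^{-1}.
\end{equation}
If $u,u'$ are the solutions for $\nu,\nu'$ with the same datum, then $\frac d{dt}\|u-u'\|_2^2\le\frac{(\nu-\nu')^2}{2\nu}\|\Delta u'\|_2^2$. Thus, on any time interval,
\begin{equation}\label{e:lip}
\|S_\nu-S_{\nu'}\|\le|\nu-\nu'|/\sqrt{\nu\nu'} .
\end{equation}

Let $i$ be a large integer and $\nu\in[2^{-i-1},2^{-i}]$. Take $N=2^{(d+2)i}$, $n=L'i$ and $T=(n+2)T_0$, where $L'$ is an integer. Choose $2^{(d+1)i}$ equally spaced values $\nu'$ in this range. For each $\nu$, the error in \eqref{e:cut}, and the bound \eqref{e:lip} for the nearest $\nu'$, are both below $\nu^d/3$. Apply Chebyshev's inequality to \eqref{e:HS} at each $\nu'$. It follows that a given window is good for all these $\nu$, outside an event of probability at most $2^{(C(d)-L')i}$. We fix $L'$ so that this is at most $2^{-2i-2}$.

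The exceptional events for different windows are independent. The probability that, for some $J\ge1$, more than half of the first $J$ of them occur is at most
\[
\sum_{J\ge1}2^J\big(2^{-2i-2}\big)^{J/2}\le2^{1-i}.
\]
The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:shear}]
For $\mathbf c\in\{1,\alpha\}^d$ set
\[
\|f\|_{\mathbf c}^2=\sum_{k\ne0}\Big(\sum_lc_l|k_l|\Big)^{-2\beta}|\hat f(k)|^2 .
\]
Let $U$ be transport by a shear in direction $e_i$ that depends on $x_j$. We claim that $\E\|Uf\|_{\mathbf c}^2\le C\|f\|_{\mathbf c'}^2$, where $\mathbf c'$ is $\mathbf c$ with $c_i$ replaced by $\alpha$.

Fix the frequencies $k_l$, $l\neq j$. Then $U$ acts as multiplication by $e^{-2\pi\mathrm ik_i\varphi(x_j)}$. If $k_i=0$ there is nothing to prove. Otherwise apply Lemma~\ref{l:1d} with $k=k_i$ and $b=\sum_{l\ne j}c_l|k_l|/c_j\ge1/\alpha$, and note that $c_j(b+\mu+|k_j|)\ge\sum_lc_l'|k_l|$. This proves the claim.

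Start from $\mathbf c=(1,\dots,1)$ and apply the claim to $d$ consecutive shears, from the last to the first, conditioning each time on the earlier ones. We end at $\mathbf c=(\alpha,\dots,\alpha)$. So one cycle multiplies $\E\|f\|_{-\beta}^2$ by at most $C(d,\gamma,\Lambda)\alpha^{-2\beta}$, which is at most $1/4$ for large $\alpha$. Rests do not affect pure transport.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:neg}]
Let $w(t)=S_0(t,T_0)S_\nu(0,t)f$. Then $\partial_tw=-\nu\mathcal D^2w$, where
\[
\mathcal D=S_0(t,T_0)\,\Delta\,S_0(t,T_0)^{-1}=\nabla\cdot(\mathsf a(t,x)\nabla)
\]
is symmetric and uniformly elliptic, with uniformly smooth coefficients. By the usual commutator estimate, on functions of mean zero we have $|D|^{\mp\beta}\mathcal D|D|^{\pm\beta}=\mathcal D+\mathcal R_\pm$, with $\mathcal R_\pm$ bounded from $H^1$ to $L^2$. For $h=|D|^{-\beta}w$ it follows that
\[
\tfrac12\tfrac d{dt}\|h\|_2^2=-\nu\langle\mathcal Dh+\mathcal R_+h,\mathcal Dh+\mathcal R_-h\rangle\le-\tfrac\nu2\|\mathcal Dh\|_2^2+C\nu\|h\|_{H^1}^2\le C\nu\|h\|_2^2 .
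\]
In the last step we used $\|h\|_{H^1}^2\le C\|h\|_2\|\mathcal Dh\|_2$. Since $w(0)=S_0(0,T_0)f$ and $w(T_0)=S_\nu(0,T_0)f$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:1d}]
We have $|W|=1$ and $|W'|\le C\mu$. So for $b'\ge\mu$, multiplication by $W^{\pm1}$ is bounded for the norm $\|(b'+|D|)h\|_2$. Duality and interpolation give
\begin{equation}\label{e:W1}
\|(b'+|D|)^{-s}Wh\|_2\le C\|(b'+|D|)^{-s}h\|_2,\qquad0\le s\le1 .
\end{equation}
This settles the case $b\ge\mu$, so assume $b<\mu$.

Let $P_N$ be the projection onto frequencies $|l|\le N$, with $N\ge1$ dyadic. It is dominated by twice the convolution with the Fej\'er kernel of order $2N$, and that kernel is at most $CN(1+N|x|)^{-2}$. Also, with $J_0$ the Bessel function,
\[
\big|\E\,\overline{W(x)}W(y)\big|=\big|J_0\big(2\pi\mu|\gamma(x)-\gamma(y)|\big)\big|\le C\big(\mu\operatorname{dist}(x,y)\big)^{-1/2}.
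\]
Schur's test therefore gives $\E\|P_NWh\|_2^2\le C(N/\mu)^{1/2}\|h\|_2^2$. For $N\le2\mu$, estimate \eqref{e:W1} with $s=1$ gives $\|P_NWh\|_2\le C\|(1+|D|/\mu)^{-1}h\|_2$. Interpolating between these two weighted estimates,
\begin{equation}\label{e:W2}
\E\|P_NWh\|_2^2\le C(N/\mu)^{\frac{1-\beta}2}\mu^{2\beta}\|(\mu+|D|)^{-\beta}h\|_2^2,\qquad N\le2\mu .
\end{equation}
Finally, since $b\ge1/\mu$,
\[
(b+|l|)^{-2\beta}\le C(\mu+|l|)^{-2\beta}+\mu^{2\beta}\mathbf 1_{l=0}+C\sum_{N\le2\mu}N^{-2\beta}\mathbf 1_{|l|\le N}.
\]
We use \eqref{e:W1} for the first term and \eqref{e:W2} for the others. Their total contribution is bounded as required, because $4\beta<(1-\beta)/2$.
\end{proof}

\section{Finite time blow-up in the presence of mixing}\label{s:blowup}
We now show that Theorem~\ref{t:global} is sharp. Section~\ref{ss:results} states the results and two blow-up criteria, Section~\ref{ss:construct} contains the constructions, and Section~\ref{ss:criteria} proves the criteria.

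\subsection{Main results}\label{ss:results}
In the norm $\|\cdot\|_A$, only the logarithm in \eqref{e:threshold} could possibly be improved.

\begin{proposition}\label{p:every}
Let $d\ge2$ and $p>2$, and let $v$ be any flow. For every $A\ge1$ there is a smooth $u_0$ of mean zero, with $\|u_0\|_A\le CA^\sigma$, whose solution of \eqref{e:main} blows up.
\end{proposition}

These data are already concentrated at the scale $A^{-1/4}$. The main theorem of this section shows that a mixing flow can produce the concentration by itself.

\begin{theorem}\label{t:blowup}
Let $d=2$ and $p\ge3$. There is a rapidly dissipating flow, given by almost any realization of a random shear flow \eqref{e:profile}, with the following property. For every large $A$ there is $u_0^A\in C^\infty(\T^2)$ of mean zero, with
\[
\|u_0^A\|_{C^k}\le C_kA^\sigma\qquad\text{for all }k,
\]
whose solution of \eqref{e:main} blows up before time $CA^{-1}\log A$. In particular:
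\begin{itemize}
\item[(1).] if $p=4$, one fixed smooth datum blows up along a sequence of amplitudes tending to infinity;
\item[(2).] if $p>4$, then $u_0^A\to0$ in $C^\infty$, so for large $A$ these data are global without stirring.
\end{itemize}
\end{theorem}

Together with Theorem~\ref{t:global}, this determines the threshold up to a logarithm.

\begin{corollary}
For this flow and $k\ge1$, let $R_k(A)$ be the radius of the largest open ball about $0$ in $C^k\cap L_0^2$ that consists of data with global solutions. Then, for large $A$,
\[
cA^\sigma(\log A)^{-\frac1{p-2}}\le R_k(A)\le C_kA^\sigma .
\]
\end{corollary}

The first criterion is a version of the concavity argument that tolerates errors.

\begin{lemma}\label{l:levine}
For $p>2$ there is $\delta_0(p)>0$ with the following property. Let $M,H$ be absolutely continuous on $[0,T]$, with $H(0)\ge M(0)/4>0$. Let $X,Y\ge0$ and $Z=X+Y+M$. If
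\[
\Big|H-\frac Yp+\frac X2\Big|\le\delta_0Z,\qquad \frac{M'}2\ge Y-X-\delta_0Z,\qquad H'\ge\frac{(M')^2}{4M}-\delta_0Z ,
\]
then $T<8/(p-2)$.
\end{lemma}

The second criterion ignores any background of small slope, however large its mass and energy may be. Put $T_*=1+8/(p-2)$.

\begin{lemma}\label{l:local}
For $p\ge3$ and $K>0$ there is $\theta=\theta(d,p,K)>0$ such that the following holds on every torus $\R^d/(\lambda\mathbb Z)^d$ with $\lambda\ge1$. Suppose that $u_0\in C^1$ and that $z_0\ne0$ is smooth, with
\[
\|\nabla z_0\|_\infty\le K,\qquad E(z_0)\le-\|z_0\|_{H^3}^2,\qquad \|\nabla(u_0-z_0)\|_\infty\le\theta .
\]
Then the solution of \eqref{e:main} with $v=0$ blows up before time $T_*$.
\end{lemma}

\subsection{Construction of the blow-up solutions}\label{ss:construct}
In this subsection we take the two lemmas for granted.

\begin{proof}[Proof of Proposition~\ref{p:every}]
We work in the original time. Since $p>2$, a large multiple of a nonzero test function gives $\phi\in C_c^\infty(B_{1/4})$ of mean zero with $E(\phi)\le-\|\phi\|_2^2<0$. Let $\ell=\delta\eps$, with $\delta<1$, and $u_0=\ell^{-4\sigma}\phi(x/\ell)$. Then $\|u_0\|_A\le C_\delta A^\sigma$.

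The function $w=\ell^{4\sigma}u(\ell^4t,\ell x)$ solves $\partial_tw+b\cdot\nabla w=-N$, where $N=\Delta^2w+\nabla\cdot F(\nabla w)$, $\nabla\cdot b=0$ and $\|\nabla b\|_{C^1}\le\delta^4\Gamma$. Put
\[
M=\|w\|_2^2,\qquad X=\|\Delta w\|_2^2,\qquad Y=\|\nabla w\|_p^p,\qquad H=-E(w).
\]
Then $M'/2=-\langle w,N\rangle=Y-X$ and $H'=\|N\|_2^2+\langle N,b\cdot\nabla w\rangle$. By Cauchy--Schwarz, $\|N\|_2^2\ge(M')^2/(4M)$. Integrating by parts and using $\nabla\cdot b=0$,
\[
\langle N,b\cdot\nabla w\rangle=\int\Delta w\,(2\nabla b:\nabla^2w+\Delta b\cdot\nabla w)-\int F(\nabla w)\cdot(\nabla b)^T\nabla w .
\]
This is at most $C\delta^4\Gamma Z$ in absolute value. For small $\delta$, Lemma~\ref{l:levine} shows that $w$ is not global.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:blowup}]
We steepen the shears near the origin so that one filament is stretched much more than all the others. That filament then blows up during a rest.

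\medskip
\emph{Step 1: the flow.}
Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Let $C_0$ be the constant in \eqref{e:zbounds} below, which depends only on $\chi$. Fix an odd nonzero $h\in C_c^\infty(-1,1)$ with
\begin{equation}\label{e:h}
\|h'\|_p^p\ge2pC_0\|h\|_{C^3}^2 .
\end{equation}
Let $\theta$ be given by Lemma~\ref{l:local} for $K=3\|h\|_{C^1}$. Fix a curve $\gamma$ with $\gamma(x)=(x,0)$ for $|x|\le\frac1{10}$.

We choose the remaining parameters in the following order. First, $\Lambda\ge10$ is large in terms of $h$ and $\theta$. Next, $\alpha=\alpha_0(2,\gamma,\Lambda)\ge1$, $\rho=1/(100\alpha\Lambda)$ and $I=[-2\rho,2\rho]$. Then $\psi$ is an odd smooth function supported in $[-\frac1{10},\frac1{10}]$, with
\[
\psi'=\Lambda\ \text{ on }[-\rho,\rho],\qquad0\le\psi'\le\Lambda\ \text{ on }I,\qquad-1\le\psi'\le0\ \text{ off }I .
\]
Last, $m$ is a large even integer, and the flow rests for a time $m$ after every $m$ shears.

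By Theorem~\ref{t:random} and Proposition~\ref{p:shear}, this flow is almost surely rapidly dissipating. Everything below holds for every realization. Note that $\Gamma$ is bounded independently of $m$. With $a_j=\alpha(\Lambda+\cos\omega_j)\ge9$, we have
\begin{equation}\label{e:slopes}
\varphi_j(x)=a_jx\ \text{ for }|x|\le\rho,\qquad -\alpha\le\varphi_j'\le a_j\ \text{ on }I,\qquad|\varphi_j'|\le2\alpha\ \text{ off }I .
\end{equation}
In particular $|\varphi_j'|\le a_j$ everywhere.

\medskip
\emph{Step 2: stretching.}
The orbit of the point $(y_0,y_1)$ is described by the recursion
\[
y_{j+1}=y_{j-1}+\varphi_j(y_j)\pmod1 .
\]
After an even number $n$ of shears the point is at $(y_n,y_{n+1})$. Up to the order of the coordinates, the Jacobian of the $j$-th shear is $\mathsf A(\varphi_j'(y_j))$, where $\mathsf A(a)=\left(\begin{smallmatrix}0&1\\1&a\end{smallmatrix}\right)$. It is dominated entrywise, in absolute value, by $\mathsf A(a_j)$.

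Let $\lambda_{i,j}$ be the lower right entry of $\mathsf A(a_j)\cdots\mathsf A(a_{i+1})$, which is its largest entry. Put $\lambda_j=\lambda_{0,j}$. Then
\[
\lambda_j=a_j\lambda_{j-1}+\lambda_{j-2},\qquad9\le\lambda_j/\lambda_{j-1}\le2\alpha\Lambda,\qquad\lambda_{i,j}\lambda_{j,k}\le\lambda_{i,k}.
\]
Let $\Phi_{i,j}$ be the composition of the shears $i+1,\dots,j$. A $2\times2$ matrix of determinant $\pm1$ has the same norm as its inverse. Hence, everywhere,
\begin{equation}\label{e:stretch}
|(D\Phi_{i,j})^{\pm1}|\le2\lambda_{i,j}\le2\lambda_j/\lambda_i .
\end{equation}
If an orbit has $y_j\notin I$ for some $1\le j\le n$, then along that orbit
\begin{equation}\label{e:loss}
|(D\Phi_{0,n})^{\pm1}|\le4\lambda_{0,j-1}(1+2\alpha)\lambda_{j,n}\le14\lambda_n/\Lambda .
\end{equation}

\medskip
\emph{Step 3: the datum and its dominant filament.}
Put
\[
\delta=(T_*/m)^{1/4},\qquad \ell=\eps/\delta,\qquad R=\ell^{-4\sigma}.
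\]
Let $n$ be the largest multiple of $m$ with $\ell\lambda_n\le\rho$, and let $r=\ell\lambda_n$. Then $\rho(2\alpha\Lambda)^{-m}\le r\le\rho$. Also $n\le C\log A$, and $n\to\infty$ as $A\to\infty$. Define
\[
u_0^A(x)=R\,h(x_1/r)\,\chi(x_2/r).
\]
This function has mean zero, and $\|u_0^A\|_{C^k}\le C_kA^\sigma$. Let $\phi(t)=S_0(0,t)u_0^A$. The $n$-th shear ends at time $t_*=2n-m$, and a rest follows.

For $x\in[-\frac12,\frac12]^2$ set
\[
\Psi(x)=\lambda_{n-2}x_1+\lambda_{n-1}(\varphi_n(x_1)-x_2),
\]
and define
\[
Q=\{|x_1|\le4\rho,\ |\Psi|\le r\},\qquad Q'=Q\cap\{|x_1|\le2\rho\}.
\]
Points of $Q$ satisfy $|x_2|<1/4$. We need two facts about the orbit that ends at $x=(y_n,y_{n+1})$. Both use the following identity, which is checked by induction: if $y_{j+1}=y_{j-1}+a_jy_j$ for $1\le j<n$, and $n$ is even, then $y_0=\lambda_{n-2}y_n-\lambda_{n-1}y_{n-1}$.

\emph{Claim 1: for large $A$, $\phi(t_*)=Rh(\Psi/r)$ on $Q$.}
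Solve the linear recursion backwards from $y_n=x_1$ and $y_{n-1}=x_2-\varphi_n(x_1)$. Then $y_0=\Psi(x)$. Since $9|y_j|\le|y_{j-1}|+|y_{j+1}|$, the discrete maximum principle gives
\[
|y_j|\le8^{-j}r+8^{j-n}\cdot4\rho .
\]
Thus $|y_j|\le\rho$ for $1\le j<n$, and by \eqref{e:slopes} this is the true orbit. For large $n$ we also get $|y_1|\le r/2$, which proves the claim.

\emph{Claim 2: if $|y_0|\le r$ and $y_1,\dots,y_n\in I$, then $x\in Q'$.}
For $1\le j<n$, all terms of the recursion are smaller than $1/4$, so it holds in $\R$. Hence $|\varphi_j(y_j)|\le4\rho$. By \eqref{e:slopes}, $|\varphi_j(y)|\ge(a_j-\alpha)\rho\ge8\rho$ when $\rho\le|y|\le2\rho$. So $|y_j|\le\rho$ and the recursion is linear. Therefore $\Psi(x)=y_0$, which proves the claim.

Now let
\[
z(x)=R\,h(\Psi(x)/r)\,\chi\big(x_1/(4\rho)\big).
\]
This is a smooth function supported in $Q$. By Claim 1, $\phi(t_*)=z$ on $Q'$. Off $Q'$, Claim 2 and \eqref{e:loss} give $|\nabla\phi(t_*)|\le C_hR\lambda_n/(r\Lambda)$, where $C_h$ depends only on $h$ and $\chi$. Write $G=R/\ell=R\lambda_n/r$. Including the derivative of the cutoff, we obtain
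\begin{equation}\label{e:filament}
\|\nabla(\phi(t_*)-z)\|_\infty\le C_hG\,(\Lambda^{-1}+\ell/\rho).
\end{equation}
We take $\Lambda$ so large that $C_h/\Lambda\le\theta/3$.

\medskip
\emph{Step 4: the solution follows pure transport up to $t_*$.}
In this step the constants do not depend on $m$, $r$ or $A$. Let $\phi_i$ be $\phi$ after $i$ shears. We claim that
\[
\|\nabla^k\phi_i\|_\infty\le CR(\lambda_i/r)^k,\qquad 1\le k\le4 .
\]
For $k=1$ this follows from \eqref{e:stretch}. By the chain rule, $\nabla^k\phi_j$ is $\nabla^k\phi_{j-1}$ transformed by the $k$-fold tensor power of the inverse Jacobian, plus a term bounded by $C\sum_{1\le l<k}\|\nabla^l\phi_{j-1}\|_\infty$. Iterating this, and using \eqref{e:stretch} and induction on $k$,
\[
\|\nabla^k\phi_i\|_\infty\le CR(\lambda_i/r)^k+CR\sum_{j\le i}(\lambda_i/\lambda_j)^k(\lambda_j/r)^{k-1}.
\]
The claim follows, since $\sum_jr/\lambda_j\le1$.

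If exactly $i$ shears are complete at time $t\le t_*$, then $t_*-t\le2(n-i)$ and $\lambda_i\le9^{i-n}\lambda_n$. Therefore
\begin{equation}\label{e:phi}
\|\nabla^k\phi(t)\|_\infty\le CR\,\ell^{-k}e^{-(t_*-t)},\qquad1\le k\le4,\quad0\le t\le t_* .
\end{equation}

The difference $w=u-\phi$ vanishes at $t=0$ and solves
\[
\partial_tw+v\cdot\nabla w+\nu\Delta^2w=f+\eps\nabla\cdot g,\qquad f=-\eps^4\Delta^2\phi,\quad g=-\eps^3F(\nabla u).
\]
By \eqref{e:scaling}, $G^{p-2}=\ell^{-2}$. As long as $\|\nabla w(t)\|_\infty\le Ge^{-(t_*-t)}$, the bound \eqref{e:phi} gives
\[
\|f(t)\|_\infty+\|g(t)\|_\infty\le C\eps G(\delta^3+\delta^2)e^{-(t_*-t)} .
\]
For large $A$ we have $\kappa\le1/2$, so \eqref{e:duhamel} yields
\[
\|\nabla w(t)\|_\infty\le C\delta^2Ge^{-(t_*-t)} .
\]
Fix $m$ so large that $\delta\le1$ and $C\delta^2\le\min(1/2,\theta/3)$. By continuity, $u$ exists on $[0,t_*]$. Together with \eqref{e:filament}, we get for large $A$
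\begin{equation}\label{e:close}
\|\nabla(u(t_*)-z)\|_\infty\le\theta G .
\end{equation}

\medskip
\emph{Step 5: blow-up during the rest.}
Put
\[
\tilde u(\tau,y)=R^{-1}u(t_*+\ell^4\nu^{-1}\tau,\ell y),\qquad \tilde z(y)=R^{-1}z(\ell y).
\]
During the rest, $\tilde u$ solves \eqref{e:main} with $v=0$ on the torus of side $1/\ell$. The rest lasts until $\tau=m\delta^4=T_*$. By \eqref{e:close}, $\|\nabla(\tilde u(0)-\tilde z)\|_\infty\le\theta$.

We have $\tilde z=h(\tilde\Psi)\chi(\ell y_1/(4\rho))$, where $\tilde\Psi(y)=\Psi(\ell y)/r$. The function $\tilde\Psi$ satisfies $|\nabla\tilde\Psi|\le2$, and $\partial_1\tilde\Psi=1$ where $|\ell y_1|\le\rho$. Its derivatives of orders two and three are $O(\ell)$, as are the derivatives of the cutoff. The coordinates $(y_1,\tilde\Psi)$ have constant Jacobian. Let $V$ be the area of $\{|\ell y_1|\le\rho,\ 0\le\tilde\Psi\le1\}$. The support of $\tilde z$ has area at most $8V$. So, for large $A$,
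\begin{equation}\label{e:zbounds}
\|\nabla\tilde z\|_\infty\le K,\qquad\|\nabla\tilde z\|_p^p\ge V\|h'\|_p^p,\qquad\|\tilde z\|_{H^3}^2\le C_0V\|h\|_{C^3}^2 ,
\end{equation}
where $C_0$ depends only on $\chi$. By \eqref{e:h}, $E(\tilde z)\le-\|\tilde z\|_{H^3}^2$. Lemma~\ref{l:local} shows that $\tilde u$ blows up before $T_*$. In the original time, $u$ blows up before $2n/A\le CA^{-1}\log A$.

Statement (2) holds because $\sigma<0$ for $p>4$. If $p=4$, then $R=1$. For each large multiple $n$ of $m$, choose $A$ so that $\ell\lambda_n=\rho$. Then $r=\rho$, so the datum does not depend on $n$. This proves (1).
\end{proof}

\subsection{Proof of the blow-up criteria}\label{ss:criteria}
\begin{proof}[Proof of Lemma~\ref{l:levine}]
Let $q=(p+2)/2$ and $q'=(q+2)/2$, so that $2<q'<q<p$. Then
\[
Y-X\ge q\Big(\frac Yp-\frac X2\Big)+\frac{p-2}{2p}(X+Y).
\]
Consider an interval $[0,t]$ on which $M>0$ and $H\ge M/8$. If $\delta_0$ is small, the first two hypotheses give
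\[
M'/2\ge q'H+c_pZ
\]
there, with $c_p>0$ depending only on $p$. In particular $M$ increases and $M'/(2M)\ge1/4$. If also $\delta_0\le c_p/4$, the third hypothesis gives
\[
H'\ge\frac{M'}{2M}(q'H+c_pZ)-\delta_0Z\ge\frac{q'}2\,\frac{M'}M\,H .
\]
So $H/M^{q'/2}$ is nondecreasing. With $e=q'/2-1=(p-2)/8$, this means
\[
H/M\ge\tfrac14\big(M/M(0)\big)^{e}\ge\tfrac14 .
\]
By continuity these bounds hold on all of $[0,T]$. Then $y=M/M(0)$ satisfies $y'\ge4H/M(0)\ge y^{1+e}$, which forces $T<1/e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:local}]
All semigroup estimates below come from the kernel of $e^{-t\Delta^2}$ on $\R^d$, so they are uniform in $\lambda$. Let $\bar u$ be the solution with datum $u_0-z_0$. If $\theta$ is small, Duhamel's formula shows that $\bar u$ exists on $[0,T_*]$ with $\|\nabla\bar u\|_\infty\le C\theta$. Likewise, $u$ exists on an interval $[0,t_1(K)]$, with $\|\nabla u\|_\infty\le C(K)$ there.

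Put $z=u-\bar u$, $\xi=\nabla\bar u$, $\zeta=\nabla z$ and $N=\|z_0\|_{H^3}$. Then
\begin{equation}\label{e:z}
\partial_tz=-\Delta^2z-\nabla\cdot\big(F(\xi+\zeta)-F(\xi)\big).
\end{equation}

\medskip
\emph{Step 1: a short initial interval.}
On $[0,t_1]$ we have $|F(\xi+\zeta)-F(\xi)|\le C(K)|\zeta|$. Duhamel's formula in $L^2$ gives first $\|\nabla z(t)\|_2\le C(K)N$, and then
\[
\|z(t)-z_0\|_{H^2}\le C(K)t^{1/4}N .
\]
Since $\zeta$ is bounded, it follows that $|E(z(t))-E(z_0)|\le C(K)t^{1/4}N^2$. So there is $t_0=t_0(d,p,K)\in(0,1)$ such that
\begin{equation}\label{e:t0}
E(z(t_0))\le-\tfrac34N^2,\qquad\|z(t_0)\|_2^2\le2N^2,\qquad\|\Delta z(t_0)\|_2^2+\|\nabla z(t_0)\|_p^p\le C(K)N^2 .
\end{equation}

\medskip
\emph{Step 2: the background varies slowly.}
We claim that
\begin{equation}\label{e:xit}
\|\partial_t\xi\|_\infty\le C(t_0)\theta\qquad\text{on }[t_0,T_*].
\end{equation}
Duhamel's formula gives $\|\nabla\bar u\|_{C^{3/2}}\le C(t_0)\theta$ for $t\ge t_0/4$. So $\nabla\cdot F(\nabla\bar u)$ is bounded by $C(t_0)\theta$ in $C^{1/2}$. A second application bounds $\Delta^2\bar u$, and hence $\partial_t\bar u$, by $C(t_0)\theta$ in $L^\infty$ for $t\ge t_0/2$. Difference quotients of $\bar u$ in time solve $\partial_tw+\Delta^2w=-\nabla\cdot(\mathsf b\nabla w)$ with $\mathsf b$ bounded. They therefore satisfy $\|\nabla w(t)\|_\infty\le C(t_0)\|w(t-t_0/2)\|_\infty$, which proves \eqref{e:xit}.

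\medskip
\emph{Step 3: the relative energy.}
Let
\[
P(\xi,\zeta)=\tfrac1p|\xi+\zeta|^p-\tfrac1p|\xi|^p-F(\xi)\cdot\zeta ,
\]
and set
\[
M=\|z\|_2^2,\qquad X=\|\Delta z\|_2^2,\qquad Y=\|\nabla z\|_p^p,\qquad H=\int P(\xi,\zeta)\,dx-\frac X2 .
\]
From \eqref{e:z},
\[
\frac{M'}2=\int\big(F(\xi+\zeta)-F(\xi)\big)\cdot\zeta\,dx-X,\qquad H'=\|\partial_tz\|_2^2+\int\partial_\xi P\cdot\partial_t\xi\,dx .
\]
Because $p\ge3$, we have $|D^2F(\xi)|\le C|\xi|^{p-3}$ for $\xi\neq0$. Also $\partial_\xi P=F(\xi+\zeta)-F(\xi)-DF(\xi)\zeta$. Hence, for $|\xi|\le1$,
\begin{gather*}
|\partial_\xi P|\le C(|\zeta|^2+|\zeta|^p),\\
\big|P-\tfrac1p|\zeta|^p\big|+\big|\big(F(\xi+\zeta)-F(\xi)\big)\cdot\zeta-|\zeta|^p\big|\le C|\xi|(|\zeta|^2+|\zeta|^p).
\end{gather*}
Moreover, $\int(|\zeta|^2+|\zeta|^p)\le Z=X+Y+M$ and $\|\partial_tz\|_2^2\ge(M')^2/(4M)$.

By \eqref{e:xit}, the three inequalities of Lemma~\ref{l:levine} hold on $[t_0,T_*]$, as long as $u$ exists, with $C(t_0)\theta$ in place of $\delta_0$. By \eqref{e:t0},
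\[
H(t_0)\ge\tfrac34N^2-C(K)\theta N^2 .
\]
Choose $\theta$ so small that $C(t_0)\theta\le\delta_0$ and $H(t_0)\ge N^2/2\ge M(t_0)/4$. Lemma~\ref{l:levine} then gives $T_{\max}\le t_0+8/(p-2)<T_*$.
\end{proof}

\end{document}
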